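\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{que}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the basis problem for Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Musielak--Orlicz space of $\R^d$-valued functions with the $\Delta_2$ condition has a Schauder basis if $d\le 3$, whereas for $d\ge 4$ such a space can be reflexive and fail the approximation property. More precisely, all spaces with indices between $p$ and $q$ have bases if and only if $\lfloor d^2/4\rfloor(1/p-1/q)<2$. In the scalar non-atomic case, an unconditional basis exists exactly when the space is reflexive.
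\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space such that $L^1(\mu)$ is separable. Let $\Phi:\Omega\times\R^d\to[0,\infty)$ be measurable in the first variable, and even and convex in the second, with $\Phi(x,0)=0$ and $\Phi(x,\xi)\to\infty$ as $|\xi|\to\infty$. For a measurable $f:\Omega\to\R^d$, set
$$\varrho(f)=\int_\Omega\Phi(x,f(x))\,d\mu,\qquad \|f\|_{\Phi}=\inf\{\lambda>0:\varrho(f/\lambda)\le 1\}.$$
The Musielak--Orlicz space $L^\Phi$ consists of all $f$ with $\|f\|_\Phi<\infty$. The case $d=1$ contains the Orlicz spaces and the variable Lebesgue spaces $L^{p(\cdot)}$; see \cite{DHHR,Mu}. The anisotropic spaces, with $d\ge2$, arise in the theory of nonlinear PDE; see \cite{CGSW}.

Throughout the paper $\Phi$ satisfies the $\Delta_2$ condition, that is, $\Phi(x,2\xi)\le c\,\Phi(x,\xi)+h(x)$ for some $h\in L^1(\mu)$. Given $1\le p\le q<\infty$, we say that $\Phi$ is of type $(p,q)$ if there are $L\ge1$ and a positive $h\in L^1(\mu)$ such that
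\begin{equation}\label{type}
L^{-1}t^p\,\Phi(x,\xi)\le\Phi(x,t\xi)\le Lt^q\,\Phi(x,\xi)
\end{equation}
whenever $t\ge1$ and $\Phi(x,\xi)\ge h(x)$. The $\Delta_2$ condition means that $\Phi$ is of type $(1,q)$ for some $q$. The indices $p_\Phi$ and $q_\Phi$ are the supremum of the admissible $p$ and the infimum of the admissible $q$.

The Haar system is a basis in every separable Orlicz space on $[0,1]$ (see, e.g., \cite{LT2}), and V.~Gaposhkin \cite{G} proved that such a space has an unconditional basis if and only if it is reflexive. When $\Phi$ depends on $x$, the Haar system need not be a basis. Sufficient conditions were given by J.~Ishii and T.~Shimogaki \cite{IS} in 1963, and the case of $L^{p(\cdot)}$ was studied by I.~Sharapudinov \cite{Sh}. Wavelets form an unconditional basis in a reflexive function space if the maximal operator is bounded on the space and on its associate (see, e.g., \cite{FKK}). A criterion for the Franklin system in $L^{p(\cdot)}$ appeared recently in \cite{KM}.

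These results concern prescribed systems, and they need hypotheses that tie $\Phi$ to the geometry of $\Omega$. They leave open the basis problem itself: does $L^\Phi$ have \emph{some} basis when $\Phi$ is merely measurable in $x$? We know of no earlier answer even for $d=1$. The closest results are the bounded approximation property of variable Lebesgue spaces \cite{DR} (see also \cite{Ma}) and the UMD property of reflexive scalar spaces $L^\Phi$ over non-atomic measures \cite{LVY}. The lattice structure alone does not decide the question, since A.~Szankowski \cite{Sz} constructed a reflexive Banach lattice without the approximation property.

In this paper we solve the problem for every $d$. The answer depends on the dimension and on the indices.

\begin{theorem}\label{main}
Let $d\ge1$ and $1\le p\le q<\infty$. Then the three statements below are equivalent:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
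\item every space $L^\Phi$ of $\R^d$-valued functions with $p\le p_\Phi\le q_\Phi\le q$ has a Schauder basis;
\item every such space has the approximation property;
\item $\displaystyle\Big\lfloor\frac{d^2}{4}\Big\rfloor\Big(\frac1p-\frac1q\Big)<2$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{dim}
If $d\le3$, then $L^\Phi$ has a Schauder basis for every $\Phi\in\Delta_2$. If $d\ge4$, then there is a separable reflexive space $L^\Phi$ on $[0,1)$ without the approximation property.
\end{cor}

In the scalar case we also obtain the full analogue of Gaposhkin's theorem.

\begin{theorem}\label{unc}
Let $d=1$, let $\mu$ be non-atomic, and let $\Phi\in\Delta_2$. Then $L^\Phi$ has an unconditional basis if and only if it is reflexive.
\end{theorem}

Condition (iii) has the following meaning. Averaging over a set of measure $e^{-\tau}$ is bounded if the level sets $\{\xi:\Phi(x,\xi)\le e^s\}$, $0\le s\le\tau$, are comparable at all points $x$ of this set. In Section 3 we construct a basis from a sufficient supply of such sets. Condition (iii) guarantees that, up to rotations and bounded errors, there are far fewer than $e^\tau$ possible families of level sets, so most points lie in a class of measure at least $e^{-\tau}$. This count rests on the Kunze--Stein inequality for $SL_d(\R)$. When (iii) fails, the level sets can separate points so quickly that the trace method of P.~Enflo \cite{E} applies. Theorem \ref{main} is proved in Sections 4--6, and Theorem \ref{unc} in Section 7.

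\section{Preliminaries}

We write $D=\lfloor d^2/4\rfloor$ and $\theta=1/p-1/q$. The closed Euclidean unit ball of $\R^d$ is denoted by $B$, and $f_Q=\mu(Q)^{-1}\int_Qf\,d\mu$.

\subsection{Bases and the approximation property}
A Banach space $X$ has the approximation property if the identity can be approximated by finite rank operators uniformly on every compact set. Every space with a basis has this property.

Let $P_0=0,P_1,P_2,\dots$ be uniformly bounded finite rank projections on $X$ such that $P_mP_n=P_{\min(m,n)}$ and $\bigcup_nP_nX$ is dense. If the spaces $(P_n-P_{n-1})X$ have bases with uniformly bounded basis constants, then these bases, listed one after another, form a basis of $X$ (see \cite[Section 1.g]{LT1}).

We will also use the fact that two subspaces $Z,Z'$ of codimension $d$ in a finite-dimensional normed space are $c_d$-isomorphic. Indeed, $Z\cap Z'$ has the same codimension $j\le d$ in both, and by Auerbach's lemma both are isomorphic to $(Z\cap Z')\oplus\ell_1^j$ with constants depending only on $d$.

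\subsection{Level sets}
Let $\Phi$ be of type $(p,q)$. Replacing $\Phi$ by $\Phi/h$ and $d\mu$ by $h\,d\mu/\int h\,d\mu$ multiplies $\varrho$ by a constant. So we may assume that $\mu(\Omega)=1$ and $h=1$. For $s\ge0$, consider the symmetric convex bodies
$$K_s(x)=\{\xi\in\R^d:\Phi(x,\xi)\le e^s\}.$$
By convexity, for $s,t\ge0$ and $\xi\in\R^d$,
\begin{equation}\label{conv}
K_s(x)\subset K_{s+t}(x)\subset e^tK_s(x)
\end{equation}
and
\begin{equation}\label{mink}
\xi\in\big(1+e^{-s}\Phi(x,\xi)\big)K_s(x).
\end{equation}
Inverting $\Phi(x,\cdot)$ along each ray, we see that (\ref{type}) with $h=1$ is equivalent, up to the value of $L$, to
\begin{equation}\label{lev}
L^{-1}e^{t/q}K_s(x)\subset K_{s+t}(x)\subset Le^{t/p}K_s(x)\qquad(s,t\ge0).
\end{equation}

An inclusion between $K_s(x)$ and a fixed ellipsoid can be tested on countably many vectors, and so it defines a measurable set of points $x$. Below we choose objects from countable lists subject to such inclusions. Taking the first admissible object makes each choice measurable in $x$.

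\subsection{Normalization}
Given a measurable $W:\Omega\to GL_d(\R)$, set $\Phi_W(x,\xi)=\Phi(x,W(x)^{-1}\xi)$. The level sets of $\Phi_W$ are $W(x)K_s(x)$, and $f\mapsto Wf$ is an isometry of $L^\Phi$ onto $L^{\Phi_W}$. By John's theorem, using a suitable $W$ with rational entries, we can achieve $B\subset K_0(x)\subset2dB$. Then
\begin{equation}\label{ball}
B\subset K_s(x)\subset 2de^sB\qquad(s\ge0).
\end{equation}
We call $\Phi$ \emph{normalized} if $\mu(\Omega)=1$ and (\ref{lev}), (\ref{ball}) hold. If $\Phi$ is normalized and $W$ takes values in the orthogonal group $O(d)$, then $\Phi_W$ is normalized with the same $p,q,L$.

For a normalized $\Phi$ we have $|\xi|/(2d)-1\le\Phi(x,\xi)\le c(1+|\xi|^q)$. Hence $L^q\subset L^\Phi\subset L^1$ continuously. By the $\Delta_2$ condition, $\varrho$ is bounded on bounded subsets of $L^\Phi$. Therefore $\|f\|_\Phi=1$ implies $\varrho(f)=1$, and, by dominated convergence, bounded functions are dense in $L^\Phi$.

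Fix a sequence of sets that is dense in the measure algebra of $\mu$. Let ${\mathcal H}_n$ be the partition of $\Omega$ generated by the first $n$ of them. It has at most $2^n$ members.

\subsection{The Kunze--Stein inequality}
Let $d\ge2$, and equip $G=SL_d(\R)$ with a Haar measure $|\cdot|$. The Kunze--Stein inequality, proved for all connected semisimple Lie groups with finite center by M.~Cowling \cite{C}, states that
\begin{equation}\label{KS}
\|F*F'\|_{L^2(G)}\le c_r\|F\|_{L^2(G)}\|F'\|_{L^r(G)}\qquad(1\le r<2).
\end{equation}

For $a>0$, set $G_a=\{g\in G:\|g\|\|g^{-1}\|\le e^a\}$. This is a compact symmetric neighborhood of the identity, and $G_aG_b\subset G_{a+b}$. Let $e^{t_1}\ge\dots\ge e^{t_d}$ be the singular values of $g$, so that $\sum t_i=0$. In these coordinates the Haar measure has density $c\prod_{i<j}\sinh(t_i-t_j)$ (see \cite[Proposition 5.28]{K}). Since
$$\sum_{i<j}(t_i-t_j)=\sum_{k=1}^{d-1}k(d-k)(t_k-t_{k+1})\le D(t_1-t_d),$$
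we obtain
\begin{equation}\label{vol}
|G_a|\le c\,a^{d-1}e^{Da}.
\end{equation}

\section{Averaging operators and bases}

In this section $\Phi$ is normalized.

\begin{definition}\label{good}
Let $A\ge1$. A set $Q$ of positive measure is \emph{$A$-good} if
$$K_s(x)\subset AK_s(y)\quad\text{for all }x,y\in Q\text{ and }0\le s\le\log\frac1{\mu(Q)}.$$
An \emph{$A$-filtration} on a set $F$ is a sequence of finite partitions ${\mathcal P}_1,{\mathcal P}_2,\dots$ of $F$ into $A$-good sets, each refining the previous one, such that every set $H\cap F$ with $H\in\bigcup_j{\mathcal H}_j$ is a union of members of some ${\mathcal P}_n$.
\end{definition}

The members of ${\mathcal P}_1$ are called roots. The children of $Q\in{\mathcal P}_n$ are the members of ${\mathcal P}_{n+1}$ contained in $Q$. A set is always considered together with its level $n$. Put
$$E_Qf=f_Q\chi_Q,\qquad \Delta_Q=\sum_{Q'\text{ child of }Q}E_{Q'}-E_Q.$$

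Goodness is the condition (A1) of P.~H\"ast\"o \cite{H1,H2}, imposed on a measurable set instead of a ball. The next lemma is a form of the Jensen-type estimate that goes back to L.~Diening \cite{D}; see \cite{H2} for the anisotropic case.

\begin{lemma}\label{aver}
If $\pi$ is a finite family of disjoint $A$-good sets, then the operator $E_\pi=\sum_{Q\in\pi}E_Q$ has norm at most $4A$ on $L^\Phi$.
\end{lemma}

\begin{proof}
Let $\varrho(f)\le1$ and $Q\in\pi$. Define $s$ by $e^s=\max\big(1,(\Phi(\cdot,f))_Q\big)$. Then $e^s\le1/\mu(Q)$. By (\ref{mink}), for $x,y\in Q$,
$$f(x)\in A\big(1+e^{-s}\Phi(x,f(x))\big)K_s(y).$$
Averaging in $x$ gives $f_Q\in2AK_s(y)$, that is, $\Phi(y,f_Q/(2A))\le e^s$. Hence $\varrho(E_\pi f/(2A))\le\mu(\Omega)+\varrho(f)\le2$, and $\|E_\pi f\|_\Phi\le4A$.
\end{proof}

\begin{theorem}\label{crit}
Suppose that $\Omega$ is, up to a null set, a disjoint union of at most countably many sets $F_m$, each carrying an $A$-filtration. Then $L^\Phi$ has a Schauder basis.
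\end{theorem}

\begin{proof}
Consider the operators $E_Q$ for all roots $Q$, and the operators $\Delta_Q$ for all members $Q$ of the filtrations. On $L^2(\mu;\R^d)$ they are orthogonal projections onto mutually orthogonal finite-dimensional spaces of step functions. Arrange them in a sequence so that $\Delta_Q$ comes after $E_Q$ if $Q$ is a root, and after $\Delta_{Q'}$ if $Q$ is a child of $Q'$. Let $P_n$ be the sum of the first $n$ terms. Then $P_mP_n=P_{\min(m,n)}$.

Each $P_n$ has the form $E_\pi$ with $\pi$ as in Lemma \ref{aver}: adding $E_Q$ adjoins a root to $\pi$, and adding $\Delta_Q$ replaces $Q$ by its children. Thus $\|P_n\|\le4A$. The union of the ranges contains all functions $\xi\chi_{H\cap F_m}$ with $H\in\bigcup_j{\mathcal H}_j$. So it is dense in $L^q$, and therefore in $L^\Phi$.

By Section 2.1, it remains to find bases with uniformly bounded constants in the ranges of $E_Q$ and $\Delta_Q$. The range of $E_Q$ has dimension $d$, and we take an Auerbach basis. The range of $\Delta_Q$ has codimension $d$ in the sum $Y$ of the ranges of $E_{Q'}$ over the children $Q'$ of $Q$. Multiplication by a characteristic function is a contraction on $L^\Phi$. Hence the Auerbach bases of the summands, listed consecutively, form a basis of $Y$ with constant at most $d+1$. The range of $\Delta_Q$ is $c_d$-isomorphic to the span of all but the last $d$ vectors of this basis, and the theorem follows.
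\end{proof}

\section{Proof of Theorem \ref{main}}

The two directions of the theorem rest on the following lemmas, which are proved in Sections 5 and 6.

\begin{lemma}\label{entropy}
Let $\Phi$ be normalized, and let $D\theta<2$. There are $A\ge1$ and $0<\alpha<1$, depending only on $d,p,q,L$, with the following property. For all $\delta>0$ and $\tau\ge0$ there exist a measurable $U:\Omega\to O(d)$ with $\|U(x)-I\|\le\delta$ and a partition of $\Omega$ into at most $c_\delta e^{\alpha\tau}$ measurable sets such that
\begin{equation}\label{same}
U(x)K_s(x)\subset A\,U(y)K_s(y)\qquad(0\le s\le\tau)
\end{equation}
whenever $x$ and $y$ lie in the same set. The constant $c_\delta$ does not depend on $\tau$.
\end{lemma}

\begin{lemma}\label{example}
Let $D\theta\ge2$. There is a function $\Phi$ on $[0,1)\times\R^d$, of type $(p,r)$ with $h=1$ for every $r>q$, such that $L^\Phi$ fails the approximation property. Moreover, $\Phi(x,\xi)\ge|\xi|^p$, with equality for $|\xi|\le1$.
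\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) follows from Lemma \ref{example}.

Assume (iii). Since the inequality is strict, we may enlarge the interval $[p,q]\subset[1,\infty)$ slightly and assume that $\Phi$ is of type $(p,q)$. We may also assume that $\Phi$ is normalized. We claim that for every set $F$ of positive measure there are a subset $F'$ with $\mu(F')\ge\mu(F)/2$ and a measurable $W:\Omega\to O(d)$ such that $F'$ carries an $8A$-filtration for $\Phi_W$.

The claim implies (i). Indeed, apply it to $\Omega$, then to the remaining part of $\Omega$, and so on. We obtain disjoint sets $F_m$ covering almost all of $\Omega$. Define $W$ on $F_m$ as in the $m$-th application. By Theorem \ref{crit}, the space $L^{\Phi_W}$ has a basis, and it is isometric to $L^\Phi$.

To prove the claim, we construct numbers $\tau_n$, maps $W_n:\Omega\to O(d)$ and finite disjoint families ${\mathcal Q}_n$, starting with $\tau_0=0$, $W_0=I$ and ${\mathcal Q}_0=\{F\}$. At the $n$-th step apply Lemma \ref{entropy} to $\Phi_{W_{n-1}}$ with
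$$\delta=\delta_n=\frac{2^{-n}e^{-\tau_{n-1}}}{2d}$$
and with $\tau=\tau_n\ge\tau_{n-1}$ to be chosen. Put $W_n=UW_{n-1}$. Intersect the sets of the resulting partition with the members of ${\mathcal Q}_{n-1}$ and of ${\mathcal H}_n$. This gives at most $c_ne^{\alpha\tau_n}$ sets, where $c_n$ does not depend on $\tau_n$. Let ${\mathcal Q}_n$ consist of those whose measure is at least $e^{-\tau_n}$. The discarded sets have total measure at most $c_ne^{-(1-\alpha)\tau_n}$, and we choose $\tau_n$ so large that
\begin{equation}\label{loss}
c_ne^{-(1-\alpha)\tau_n}\le2^{-n-1}e^{-\tau_{n-1}}\mu(F).
\end{equation}

Let $F'$ be the set of points of $F$ that are never discarded. By (\ref{loss}), $\mu(F')\ge\mu(F)/2$, and for $Q\in{\mathcal Q}_n$, $n\ge1$,
\begin{equation}\label{size}
\mu(Q\cap F')\ge e^{-\tau_n}-\sum_{j>n}2^{-j-1}e^{-\tau_n}\ge\tfrac12e^{-\tau_n}.
\end{equation}

Since $\|W_n-W_{n-1}\|\le\delta_n$, the maps $W_n$ converge uniformly to some $W$, and $\|W-W_n\|\le e^{-\tau_n}/(2d)$. Let $s\le\tau_n$. By (\ref{ball}), at every point $(W-W_n)K_s\subset B$, while $B$ is contained in both $WK_s$ and $W_nK_s$. Hence $WK_s\subset2W_nK_s$ and $W_nK_s\subset2WK_s$. Together with (\ref{same}) this yields
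$$W(x)K_s(x)\subset4A\,W(y)K_s(y)\qquad(x,y\in Q\in{\mathcal Q}_n,\ 0\le s\le\tau_n).$$
By (\ref{conv}), the same inclusion holds with $8A$ for $s\le\tau_n+\log2$. In view of (\ref{size}), the set $Q\cap F'$ is $8A$-good for $\Phi_W$. Thus the partitions ${\mathcal P}_n=\{Q\cap F':Q\in{\mathcal Q}_n\}$, $n\ge1$, form the required filtration.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dim}]
If $d\le3$, then $D\le2$, and (iii) holds for $p=1$ and every finite $q$.

If $d\ge4$, apply Lemma \ref{example} with $p=4/3$ and $q=4$. Since $p>1$, there is $t>1$ such that $\Phi(x,t\xi)\ge2t\,\Phi(x,\xi)-2t$ for all $x$ and $\xi$. Hence the convex conjugate satisfies $\Phi^*(x,2\eta)\le2t\,\Phi^*(x,\eta)+2t$. So both $\Phi$ and $\Phi^*$ satisfy the $\Delta_2$ condition, which implies that $L^\Phi$ is separable and reflexive (see \cite[Chapter 3]{CGSW}).
\end{proof}

\section{Proof of Lemma \ref{entropy}}

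We say that symmetric convex bodies $K$ and $K'$ are $c$-close if $c^{-1}K'\subset K\subset cK'$. We first discretize the set of all such bodies.

\begin{lemma}\label{net}
There is a countable set $\Gamma\subset SL_d(\R)$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Every symmetric convex body is $c_d$-close to $e^m\gamma B$ for some $m\in{\mathbb Z}$ and $\gamma\in\Gamma$.
\item Let $\e>0$, $a\ge1$ and $N\in{\mathbb N}$. The number of sequences $\gamma_0,\dots,\gamma_N$ in $\Gamma$ with prescribed $\gamma_0$ and $\gamma_N$ and with $\gamma_{j-1}^{-1}\gamma_j\in G_a$ for all $j$ is at most $\big(c_{d,\e}\,e^{(D/2+\e)a}\big)^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $d=1$ is trivial. For $d\ge2$, let $\Gamma$ be a maximal set such that the sets $\gamma G_1$, $\gamma\in\Gamma$, are disjoint. Then $\Gamma$ is countable and $G=\Gamma G_2$. Every ellipsoid has the form $rgB$ with $r>0$ and $g\in G$, so (a) follows from John's theorem.

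Let $M(\gamma,\gamma')=1$ if $\gamma^{-1}\gamma'\in G_a$, and $M(\gamma,\gamma')=0$ otherwise. Given finitely supported $u,v\ge0$ on $\Gamma$, set $F_u=\sum_\gamma u_\gamma\chi_{\gamma G_1}$, and define $F_v$ in the same way. If $M(\gamma,\gamma')=1$, $g\in\gamma G_1$ and $g'\in\gamma'G_1$, then $g^{-1}g'\in G_{a+2}$. Therefore, by (\ref{KS}),
\begin{align*}
|G_1|^2\sum_{\gamma,\gamma'}M(\gamma,\gamma')u_\gamma v_{\gamma'}&\le\int_G(F_u*\chi_{G_{a+2}})F_v\\
&\le c_r|G_{a+2}|^{1/r}|G_1|\,\|u\|_{\ell^2}\|v\|_{\ell^2}.
\end{align*}
Taking $r$ close to $2$ and using (\ref{vol}), we see that the matrix $M$ has norm at most $c_{d,\e}\,e^{(D/2+\e)a}$ on $\ell^2(\Gamma)$. The number of sequences in (b) is an entry of $M^N$, so it does not exceed $\|M\|^N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{entropy}]
Choose $\e>0$ and $\alpha',\alpha$ with
$$(D/2+\e)\theta<\alpha'<\alpha<1.$$
Let $R\ge1$ be a large number to be fixed below, and put $N=\lfloor\tau/R\rfloor+1$. The constants $c$ in this proof depend only on $d,p,q,L$.

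By John's theorem and (\ref{ball}), for every $x$ there is $U(x)\in O(d)$ such that $U(x)K_{NR}(x)$ is $c$-close to the ellipsoid
\begin{equation}\label{diag}
{\rm diag}(e^{n_1},\dots,e^{n_d})B,\qquad n_i\in{\mathbb Z},\quad |n_i|\le NR+c.
\end{equation}
Doubling $c$, we can take $U(x)$ from a fixed countable dense subset of $O(d)$. Next, for $0\le j\le N$ choose $(m_j,\gamma_j)\in{\mathbb Z}\times\Gamma$ such that $U(x)K_{jR}(x)$ is $c$-close to $e^{m_j}\gamma_jB$. By (\ref{ball}), we can take the same pair $(m_0,\gamma_0)$ for all $x$. We can also take $(m_N,\gamma_N)$ depending only on the ellipsoid (\ref{diag}).

Partition $\Omega$ according to the sequence $(m_j,\gamma_j)_{j=0}^N$. If $x$ and $y$ have the same sequence, then $U(x)K_{jR}(x)\subset c\,U(y)K_{jR}(y)$ for all $j\le N$. By (\ref{conv}), this gives (\ref{same}) with $A=ce^R$.

Let us count the sequences. It follows from (\ref{lev}) that
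$$c^{-1}e^{R/q}B\subset e^{m_j-m_{j-1}}\gamma_{j-1}^{-1}\gamma_jB\subset ce^{R/p}B.$$
Hence $\gamma_{j-1}^{-1}\gamma_j\in G_{\theta R+c}$, and, comparing volumes, $|m_j-m_{j-1}|\le R+c$. There are at most $(cNR)^d$ choices for the last pair. By Lemma \ref{net}, the number of sequences is at most
$$(cNR)^d\big(cR\,e^{(D/2+\e)\theta R}\big)^N.$$
Fix $R$ so large that $cR\,e^{(D/2+\e)\theta R}\le e^{\alpha'R}$. Since $NR\le\tau+R$, the number of sequences is then at most $ce^{\alpha\tau}$.

It remains to bring $U$ close to the identity. Split $O(d)$ into finitely many Borel sets of diameter at most $\delta$, and refine our partition according to the set containing $U(x)$. This multiplies the number of pieces by a constant depending only on $d$ and $\delta$. In each piece fix a point $x_0$ and replace $U(x)$ by $U(x_0)^{-1}U(x)$. This preserves (\ref{same}) and gives $\|U(x)-I\|\le\delta$.
\end{proof}

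\section{Proof of Lemma \ref{example}}

We first define $\Phi$. Then we estimate a sequence of traces, following the general scheme of Enflo \cite{E} and Szankowski \cite{Sz}.

\subsection{The construction}
Write $\R^d=\R^k\oplus\R^l$, where $k=\lfloor d/2\rfloor$ and $l=d-k$, so that $kl=D$. Put $\e=1/(4q)$. For $\nu\in{\mathbb N}$, define
$$\frac1{q_\nu}=\frac1q-\frac{2\e}\nu,\qquad R_\nu=\Big(\frac1p-\frac1{q_\nu}\Big)\nu^2=\theta\nu^2+2\e\nu,\qquad m_\nu=\big\lceil e^{\theta\nu^2+\e\nu}\big\rceil.$$
Then $q_\nu$ decreases to $q$, and, since $D\theta\ge2$,
\begin{equation}\label{par}
m_\nu e^{-R_\nu}\le2e^{-\e\nu},\qquad D\log m_\nu\ge2\nu^2+\e\nu.
\end{equation}

Split ${\mathbb N}$ into consecutive blocks $J_1,J_2,\dots$, where $J_\nu$ has $\nu^2$ elements. Let ${\mathcal I}_0=\{[0,1)\}$. For $n\in J_\nu$, obtain ${\mathcal I}_n$ by dividing each interval of ${\mathcal I}_{n-1}$ into $m_\nu^D$ equal subintervals. Label these subintervals by all the $l\times k$ matrices with entries in $\{0,1/m_\nu,\dots,(m_\nu-1)/m_\nu\}$. Let $S_n(x)$ be the label of the interval of ${\mathcal I}_n$ containing $x$, and set
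$$V_n(x)=\{(\xi,S_n(x)\xi):\xi\in\R^k\}.$$

Next, divide the half-line $s\ge0$ into consecutive \emph{stages} $\nu=1,2,\dots$. Stage $\nu$ consists of $d+1+\nu^2$ consecutive intervals of length $2\nu^2$, which we call \emph{steps}. To each step we assign a subspace $V(x)$ of $\R^d$. The first $d+1$ steps of every stage receive the lines
\begin{equation}\label{lines}
\R e_1,\ \dots,\ \R e_d,\ \R(e_1+\dots+e_d).
\end{equation}
The remaining steps of stage $\nu$ receive $V_n(x)$, $n\in J_\nu$, in increasing order of $n$.

Let $\sigma_n$ be the right endpoint of the step with $V_n$. If $n$ is the $(i+1)$-th element of $J_\nu$, then
$$\sigma_n\le\sum_{j<\nu}2j^4+2i\nu^2+2(d+2)\nu^3,$$
while, by (\ref{par}),
$$\log\#{\mathcal I}_{n-1}\ge\sum_{j<\nu}2j^4+2i\nu^2+\e\sum_{j<\nu}j^3.$$
The last sum is of order $\nu^4$. Hence there is $n_0$ such that
\begin{equation}\label{ahead}
|Q|\le e^{-\sigma_n}\qquad(Q\in{\mathcal I}_{n-1},\ n>n_0).
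\end{equation}

Now we define ellipsoids ${\mathcal E}_s(x)$, starting with ${\mathcal E}_0(x)=B$. Consider a step of stage $\nu$ with subspace $V(x)$, and suppose that the ellipsoid is a ball at the beginning of this step. During the step, ${\mathcal E}_s(x)$ has semi-axes $a(s)$ along $V(x)$ and $b(s)$ along $V(x)^\perp$. Here $a$ and $b$ are continuous, and the derivatives of $(\log a,\log b)$ equal $(1/p,1/q_\nu)$ in the first half of the step and $(1/q_\nu,1/p)$ in the second half. Thus $b=ae^{-R_\nu}$ at the midpoint, and the ellipsoid is again a ball at the end.

The ellipsoids increase with $s$ and exhaust $\R^d$. For all $s,t\ge0$ and every $\nu$,
\begin{equation}\label{ell}
c_\nu^{-1}e^{t/q_\nu}{\mathcal E}_s(x)\subset{\mathcal E}_{s+t}(x)\subset e^{t/p}{\mathcal E}_s(x),
\end{equation}
where $c_\nu$ accounts for the stages before the $\nu$-th one. Let $N_s(x,\cdot)$ be the norm with unit ball ${\mathcal E}_s(x)$, and set
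$$\Phi(x,\xi)=\max\Big(|\xi|^p,\ \sup_{s\ge0}e^s\big(N_s(x,\xi)-1\big)\Big).$$
This function is measurable in $x$, and even and convex in $\xi$. Its level sets satisfy
\begin{equation}\label{KE}
{\mathcal E}_s(x)\subset K_s(x)\subset2{\mathcal E}_s(x).
\end{equation}
The second inclusion is immediate. For the first, let $\xi\in{\mathcal E}_s(x)$. Then $|\xi|^p\le e^s$ by (\ref{ell}). Also, $N_t(x,\xi)\le1$ for $t\ge s$, and $N_t(x,\xi)\le e^{s-t}$ for $t\le s$. So $\Phi(x,\xi)\le e^s$.

By (\ref{ell}), (\ref{KE}) and Section 2.2, $\Phi$ is finite and is of type $(p,q_\nu)$ with $h=1$ for every $\nu$. Clearly, $\Phi(x,\xi)=|\xi|^p$ for $|\xi|\le1$.

\subsection{The trace estimate}
Let $X_n\subset L^\Phi$ be the space of functions that are constant on the intervals of ${\mathcal I}_n$. Given a bounded operator $T$ on $L^\Phi$, denote by $\|T\|_n$ the norm of its restriction to $X_n$, and set
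$$\tr_n(T)=\sum_{Q\in{\mathcal I}_n}\int_Q\langle T(e_1\chi_Q),e_1\rangle\,dx.$$
In the next two lemmas, $n>n_0$ and $n\in J_\nu$. For $f,g\in X_n$, put
$$\Lambda(f,g)=\sum_{Q\in{\mathcal I}_{n-1}}\int_Q\langle T(f\chi_Q),g\rangle\,dx.$$

\begin{lemma}\label{test}
Let $V$ be either $V_n$ or one of the lines (\ref{lines}). If $f,g\in X_n$ satisfy $f(x)\in V(x)$ and $g(x)\in V(x)^\perp$ for all $x$, then
$$|\Lambda(f,g)|\le12e^{-R_\nu}\|T\|_n\|f\|_\infty\|g\|_\infty.$$
\end{lemma}

\begin{proof}
Assume that $\|f\|_\infty,\|g\|_\infty\le1$. Let $s$ be the midpoint of the step of stage $\nu$ with the subspace $V$, and let $a=a(s)$. Since $s\le\sigma_n$, by (\ref{ahead}) we can split ${\mathcal I}_{n-1}$ into at most $3e^s$ families, each of total length at most $e^{-s}$. Fix such a family $\pi$. For signs $\epsilon_Q=\pm1$, put
$$f_\epsilon=\sum_{Q\in\pi}\epsilon_Qf\chi_Q,\qquad g_\epsilon=\sum_{Q\in\pi}\epsilon_Qg\chi_Q.$$
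We have $af_\epsilon(x)\in{\mathcal E}_s(x)\subset K_s(x)$. Hence $\varrho(af_\epsilon)\le1$ and $\|Tf_\epsilon\|_\Phi\le\|T\|_n/a$. On the other hand, by (\ref{mink}) and (\ref{KE}), for every $u\in L^\Phi$,
$$|\langle u(x),g(x)\rangle|\le2ae^{-R_\nu}\big(1+e^{-s}\Phi(x,u(x))\big).$$
If $\|u\|_\Phi\le1$, this gives $\int|\langle u,g_\epsilon\rangle|\,dx\le4ae^{-R_\nu}e^{-s}$. Therefore,
$$\Big|\int_0^1\langle Tf_\epsilon,g_\epsilon\rangle\,dx\Big|\le4e^{-R_\nu}e^{-s}\|T\|_n.$$
The average of this integral over all signs is $\sum_{Q\in\pi}\int_Q\langle T(f\chi_Q),g\rangle\,dx$. Summing over the families $\pi$ proves the lemma.
\end{proof}

\begin{lemma}\label{step}
We have $|\tr_n(T)-\tr_{n-1}(T)|\le c_de^{-\e\nu}\|T\|_n$.
\end{lemma}

\begin{proof}
Put $\eta=e^{-R_\nu}\|T\|_n$. Let $u,v$ be scalar functions that are constant on the intervals of ${\mathcal I}_n$, and set $\lambda(u,v)=\Lambda(ue_1,ve_1)$. Lemma \ref{test} for the line $\R e_i$ gives
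$$|\Lambda(ue_i,ve_j)|\le12\eta\|u\|_\infty\|v\|_\infty\qquad(i\ne j).$$
Using this and Lemma \ref{test} for $f=u(e_1+\dots+e_d)$ and $g=v(e_j-e_1)$, we obtain
$$|\Lambda(ue_j,ve_j)-\lambda(u,v)|\le c_d\eta\|u\|_\infty\|v\|_\infty.$$
Consequently, for all $f,g\in X_n$ with coordinates $f_i,g_i$,
\begin{equation}\label{scal}
\Big|\Lambda(f,g)-\sum_{i=1}^d\lambda(f_i,g_i)\Big|\le c_d\eta\|f\|_\infty\|g\|_\infty.
\end{equation}

Write $S=S_n$. For coordinate vectors $e_j\in\R^k$ and $e_i\in\R^l$, take
$$f=u\,(e_j,Se_j),\qquad g=v\,(-S^{t}e_i,e_i).$$
Then $f(x)\in V_n(x)$ and $g(x)\in V_n(x)^\perp$, and the sum in (\ref{scal}) equals $\lambda(S_{ij}u,v)-\lambda(u,S_{ij}v)$. By Lemma \ref{test} and (\ref{scal}),
\begin{equation}\label{comm}
|\lambda(S_{ij}u,v)-\lambda(u,S_{ij}v)|\le c_d\eta\|u\|_\infty\|v\|_\infty.
\end{equation}

Extend $\lambda$ to a complex bilinear form. Then (\ref{comm}) remains true with a larger constant. For an $l\times k$ matrix $Z$ with entries in $\{0,\dots,m_\nu-1\}$, set $w=2\pi\sum_{i,j}Z_{ij}S_{ij}$. By (\ref{comm}),
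$$\Big|\frac{d}{dt}\lambda(e^{{\rm i}tw},e^{-{\rm i}tw})\Big|=\big|\lambda(we^{{\rm i}tw},e^{-{\rm i}tw})-\lambda(e^{{\rm i}tw},we^{-{\rm i}tw})\big|\le c_dm_\nu\eta.$$
Hence $|\lambda(e^{{\rm i}w},e^{-{\rm i}w})-\lambda(1,1)|\le c_dm_\nu\eta$. Here $\lambda(1,1)=\tr_{n-1}(T)$. By the orthogonality of characters, the average of $\lambda(e^{{\rm i}w},e^{-{\rm i}w})$ over all $Z$ is
$$\sum_Y\lambda(\chi_{\{S=Y\}},\chi_{\{S=Y\}})=\tr_n(T),$$
where $Y$ runs over all labels. It remains to apply (\ref{par}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{example}]
Let ${\mathcal K}$ be the union of the unit ball of $X_{n_0}$ and of the balls
$$\{f\in X_n:\|f\|_\Phi\le e^{-\e\nu/2}\}\qquad(n\in J_\nu,\ \nu\in{\mathbb N}).$$
These balls are compact and their radii tend to zero, so ${\mathcal K}$ is compact. We have $|\tr_{n_0}(T)|\le c\|T\|_{n_0}$ and $\sum_\nu\nu^2e^{-\e\nu/2}<\infty$. Therefore, by Lemma \ref{step}, the limit $\tr(T)=\lim_n\tr_n(T)$ exists for every bounded $T$, and
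\begin{equation}\label{cont}
|\tr(T)|\le c\sup_{f\in{\mathcal K}}\|Tf\|_\Phi.
\end{equation}

Clearly, $\tr(I)=1$. Let $Tf=\phi(f)u$ be an operator of rank one. Since $\sum_{Q\in{\mathcal I}_n}|\phi(e_1\chi_Q)|\le\|\phi\|\|e_1\|_\Phi$ and $u\in L^1$, we have
$$|\tr_n(T)|\le\|\phi\|\|e_1\|_\Phi\max_{Q\in{\mathcal I}_n}\int_Q|u|\,dx\to0.$$
Thus $\tr(I-T)=1$ for every finite rank operator $T$. By (\ref{cont}), such operators cannot approximate the identity uniformly on ${\mathcal K}$.
\end{proof}

\section{Proof of Theorem \ref{unc}}

In this section $d=1$. For $t\ge1$, let $\varphi(x,t)$ be the positive solution $\xi$ of $\Phi(x,\xi)=t$. Then $K_s(x)=[-\varphi(x,e^s),\varphi(x,e^s)]$. In the scalar case one can control all scales at once, and this gives binary filtrations.

\begin{lemma}\label{binary}
Let $\Phi$ be normalized. Every set $F$ of positive measure has a subset $F'$ with $\mu(F')\ge\mu(F)/2$ that carries an $e^3$-filtration in which every set has at most two children.
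\end{lemma}

\begin{proof}
Set $m_i(x)=\lfloor\log\varphi(x,e^{2i})\rfloor$. By (\ref{ball}) and (\ref{conv}), $m_0=0$ and $m_i-m_{i-1}\in\{0,1,2\}$. Hence the partition ${\mathcal C}_j$ generated by $m_1,\dots,m_j$ and ${\mathcal H}_j$ has at most $6^j$ members. If $x,y\in C\in{\mathcal C}_j$ and $e^{2i}\le t\le e^{2i+2}$ with $0\le i\le j$, then
$$\varphi(x,t)\le e^2\varphi(x,e^{2i})\le e^3\varphi(y,e^{2i})\le e^3\varphi(y,t).$$
So every subset of $C$ of measure at least $e^{-2j-2}$ is $e^3$-good.

Since $6<e^2$, there is $j_0$ with $\sum_{j\ge j_0}6^je^{-2j}\le\mu(F)/2$. Let $F^0=F$. Obtain $F^{i+1}$ from $F^i$ by removing all $C\in{\mathcal C}_j$, $j\ge j_0$, such that $\mu(C\cap F^i)<e^{-2j}$. Set $F'=\bigcap_iF^i$. Each $C\in{\mathcal C}_j$ causes a loss at most once, and this loss is less than $e^{-2j}$. Hence $\mu(F')\ge\mu(F)/2$. Further, if $C\in{\mathcal C}_j$, $j\ge j_0$, and $\mu(C\cap F')<e^{-2j}$, then $\mu(C\cap F^i)<e^{-2j}$ for some $i$, and so $C\cap F'=\emptyset$.

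Consider the partitions of $F'$ into the non-empty sets $C\cap F'$, $C\in{\mathcal C}_j$, for $j\ge j_0$. Between the $j$-th and the $(j+1)$-th partition insert intermediate ones, splitting off one child at a time. Every set that occurs here lies in a member of ${\mathcal C}_j$ and has measure at least $e^{-2j-2}$. Therefore it is $e^3$-good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unc}]
Suppose first that $L^\Phi$ is reflexive. Since $\mu$ is non-atomic, the convex conjugate $\Psi=\Phi^*$ also satisfies the $\Delta_2$ condition (see \cite[Corollary 3.3]{LVY}). So $\Phi$ and $\Psi$ are of type $(1,q)$ with the same $q>1$, $L$ and $h$. For $w>0$, the conjugate of $\Phi(x,w\xi)/h(x)$ is $\Psi(x,h(x)\eta/w)/h(x)$. Hence we may assume that $\Phi$ is normalized and that $h=1$ for both functions.

Define $\psi$ from $\Psi$ in the same way as $\varphi$ from $\Phi$, and recall the standard relation $t\le\varphi(x,t)\psi(x,t)\le2t$. Let $r=q/(q-1)$. This relation and the first inclusion in (\ref{lev}) for $\Psi$ give
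\begin{equation}\label{low}
\varphi(x,ut)\le2Lu^{1/r}\varphi(x,t)\qquad(u,t\ge1).
\end{equation}
By symmetry, (\ref{low}) holds for $\psi$. The same relation shows that an $A$-good set for $\Phi$ is $2A$-good for $\Psi$.

Exhaust $\Omega$ by repeated use of Lemma \ref{binary}, and let ${\mathscr D}$ be the family of all members of the resulting filtrations. The operators $E_Q$ and $\Delta_Q$ in the proof of Theorem \ref{crit} now have rank at most one, and the non-zero ones are the coordinate projections of a basis. We show that this basis is unconditional.

Set $Mf(y)=\sup_{y\in Q\in{\mathscr D}}|f|_Q$. We claim that $M$ is bounded on $L^\Phi$ and on $L^\Psi$; the argument follows \cite{D,H1}. Let $\varrho(f)\le1$ and $F(x)=\max(1,\Phi(x,f(x)))$. For $Q\in{\mathscr D}$, put $t=\big((F^{1/r})_Q\big)^r$. Then $1\le t\le2/\mu(Q)$. By (\ref{low}), (\ref{conv}) and the goodness of $Q$, for $x,y\in Q$,
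$$|f(x)|\le\varphi(x,F(x))\le c\big(1+(F(x)/t)^{1/r}\big)\varphi(y,t).$$
Averaging in $x$ gives $|f|_Q\le2c\,\varphi(y,t)$. Therefore,
$$\Phi\big(y,Mf(y)/(2c)\big)\le M(F^{1/r})(y)^r.$$
Since $\int F\,d\mu\le2$, Doob's inequality in $L^r$ shows that $M$ is bounded on $L^\Phi$. The same proof applies to $L^\Psi$.

Let $T$ be a finite sum of the coordinate projections with signs. On each root we apply M.~Lacey's sparse bound \cite[Section 2]{La}, which holds for martingale transforms with respect to any atomic filtration. It gives a family ${\mathcal S}\subset{\mathscr D}$ and disjoint sets $Q^\circ\subset Q$, $Q\in{\mathcal S}$, with $\mu(Q^\circ)\ge\mu(Q)/2$, such that
$$|Tf|\le Mf+c\sum_{Q\in{\mathcal S}}|f|_Q\chi_Q.$$
Here $c$ is an absolute constant, and $Mf$ bounds the terms $E_Qf$. Hence, by H\"older's inequality,
$$\int_\Omega|Tf||g|\,d\mu\le c\int_\Omega Mf\,Mg\,d\mu\le c\|f\|_\Phi\|g\|_\Psi.$$
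By the duality between $L^\Phi$ and $L^\Psi$ (see \cite[Section 2.7]{DHHR}), the operators $T$ are uniformly bounded. So the basis is unconditional.

For the converse, we adapt the classical argument that reproduces the Haar system as a block sequence (cf.\ \cite{LP}). Suppose that $L^\Phi$ is not reflexive and has an unconditional basis with constant $C$ and coordinate functionals $\phi_i$.

A non-reflexive Banach lattice contains a sublattice isomorphic to $c_0$ or $\ell_1$ (see \cite[Section 2.4]{MN}). For disjointly supported $f_i$ of norm one we have $\varrho(f_1+\dots+f_n)=n$, which excludes $c_0$. Fix $m\in{\mathbb N}$ and put $n=2^{m+1}$. By James's distortion theorem for $\ell_1$ (see \cite[Proposition 2.e.3]{LT1}), there are disjointly supported $f_1,\dots,f_n$ of norm one with $\tau=\|\sum f_i\|_\Phi\ge n/2$. The function $f=\tau^{-1}\sum f_i$ satisfies $\varrho(f)=1$ and $\varrho(\tau f)\le2\tau$. By convexity,
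\begin{equation}\label{lin}
t\le\varrho(tf)\le2t\qquad(1\le t\le2^m).
\end{equation}

Let $H_0=\Omega$ and $N_0=0$. Given $H_k$ and $N_k$, use Lyapunov's convexity theorem to find $H_{k+1}\subset H_k$ on which each of the measures
$$\Phi(x,2^jf)\,d\mu\quad(0\le j\le m),\qquad H\mapsto\phi_i(f\chi_H)\quad(i\le N_k)$$
takes half of its value on $H_k$. Set $u_k=2^kf(2\chi_{H_{k+1}}-\chi_{H_k})$. Then $\phi_i(u_k)=0$ for $i\le N_k$. Choose $N_{k+1}>N_k$ so that $u_k$ is within $1/m$ of the $N_{k+1}$-th partial sum of its expansion.

By (\ref{lin}), the sum $\sum_{k<m}u_k=2^mf\chi_{H_m}-f$ has norm at most $3$. Let $g$ be the sum of $u_k$ over even $k<m$. The chosen partial sums form a block sequence, so $\|g\|_\Phi\le4C+1$. On the other hand, $|g|\ge2^{k-1}|f|$ on $H_k\setminus H_{k+1}$ for even $k<m$. Fix $j$ with $2^j>4C+1$. By (\ref{lin}),
$$1\ge\varrho(2^{-j}g)\ge\sum_{\substack{j<k<m\\ k\text{ even}}}2^{-k-1}\varrho(2^{k-1-j}f)\ge\sum_{\substack{j<k<m\\ k\text{ even}}}2^{-j-2},$$
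which is impossible for large $m$.
\end{proof}

\section{Concluding remarks and open questions}

\subsection{The critical case}
Theorem \ref{main} is stated in terms of indices, which need not be attained. Consider instead the smaller class of functions of type $(p,q)$. If $D\theta<2$, all the corresponding spaces have bases. If $D\theta>2$, Lemma \ref{example} with a slightly smaller $q$ gives a function in this class for which the approximation property fails. When $D\theta=2$, our construction uses exponents $q_\nu>q$.

\begin{que}
Let $D\theta=2$, and let $\Phi$ be of type $(p,q)$. Does $L^\Phi$ have the approximation property?
\end{que}

\subsection{Unconditional structure for $d=2,3$}
Already for $d=2$, reflexivity does not guarantee an unconditional basis. The Kalton--Peck space \cite{KP} is reflexive and has no unconditional basis, and by \cite{ACK} it is a space $L^\Phi$ of $\R^2$-valued sequences. This space does have an unconditional decomposition into two-dimensional subspaces. The decompositions constructed in Section 4 use widely separated scales $\tau_n$, and the proof of Theorem \ref{unc} does not apply to them.

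\begin{que}
Let $d\in\{2,3\}$ and $1<p_\Phi\le q_\Phi<\infty$. Does $L^\Phi$ have an unconditional finite-dimensional decomposition?
\end{que}

\end{document}
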